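\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ade}{\mathbb{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

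\title{A Chevalley theorem for affine geometric crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An affine geometric crystal carries a birational action of an affine Weyl group. We determine the invariants of this action for crystals realized in the rational loop group, in every untwisted affine type. The invariants are exactly the invariants of conjugation by the formal unipotent loop group at infinity, and the translations move a generic point along a Zariski dense subgroup of a generalized Prym variety. When the leading term of the crystal is a symmetry of the affine Dynkin diagram, the field of invariants is generated by the spectral data and the components of the decoration.

For the two commuting families of affine geometric $R$-matrices on $m\times n$ matrices, we also prove that the polynomial invariants form polynomial rings, and we give their generators. This answers questions of Brubaker, Frieden, Pylyavskyy, and Scrimshaw.
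\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Weyl group as a group of conjugations}

Chevalley's restriction theorem identifies the invariants of a Weyl group $W_0$ on a Cartan subalgebra with the invariants of conjugation on the whole Lie algebra. This has a counterpart for crystals. Berenstein and Kazhdan~\cite{BK00} lifted the action of $W_0$ on crystals to a birational action on a Borel subgroup $B^-$. In their action, a simple reflection conjugates $b\in B^-$ by an element of the opposite unipotent group $U$. A generic $b$ lies in exactly $|W_0|$ Borel subgroups, so its orbit consists of all its $U$-conjugates in $B^-$. The invariants of the crystal action are therefore the invariants of $U$-conjugation.

In affine type this count is not available. The Weyl group is infinite, and an invariant function is constant on the Zariski closure of an orbit. Finding all the invariants means finding these closures.

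\subsection{Affine $R$-matrices and their invariants}

The basic example is the space of $m\times n$ matrices $\xx=(x_i^j)$. The geometric $R$-matrices $R_0,\dots,R_{m-1}$ act on cyclically adjacent rows, and $\ov R_0,\dots,\ov R_{n-1}$ act on cyclically adjacent columns. They generate commuting actions of two affine symmetric groups~\cite{KNY}, which are the Weyl groups of two affine geometric crystal structures~\cite{LP13}. As in~\cite{BFPS2}, we write $\Inv_{R_0}$ and $\Inv_{\ov R_0}$ for the fixed fields of the two groups, and $\Inv_{R_0\ov R_0}$ for their intersection.

Brubaker, Frieden, Pylyavskyy, and Scrimshaw~\cite[\S8.1]{BFPS2} asked for a description of these invariants. They pointed out that the coefficients of the spectral curve fail to generate $\Inv_{R_0\ov R_0}$ already for $m=n=2$.

\subsection{Previous results}

Without the affine generator the group is finite. The invariants of $R_1,\dots,R_{m-1}$ are the loop symmetric functions, both as a field~\cite{LPaff} and as a ring~\cite{BFPS1}. Inoue and Yamazaki~\cite{IY} found the invariants of related birational actions of other finite Weyl groups.

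In the affine case, Kajiwara, Noumi, and Yamada~\cite{KNY} showed that the spectral curve is invariant. Inoue, Lam, and Pylyavskyy~\cite{ILP}, building on work of van Moerbeke--Mumford~\cite{vMM} and of Iwao, linearized the translations on the Jacobian of this curve; see also~\cite{GR}. Their spectral data include $\gcd(m,n)-1$ further continuous parameters, so the existence of extra conserved quantities is not new. For a general group, the role of the Jacobian is played by a Prym variety, as in the theory of Higgs bundles~\cite{DG,Ngo} and its multiplicative version~\cite{HM,EP}.

A linearization gives an upper bound for an orbit closure. Our concern is the matching lower bound, which is what shows that a list of invariants is complete.

\subsection{New results}

Let $G$ be a reductive group with simply connected, almost simple derived group, and let $W$ be its affine Weyl group. We study geometric crystals $X$ whose points are rational maps $b\colon\PP^1\dashrightarrow G$ with $b(0)\in B^-$ and with singularities of prescribed type. We call these \emph{loop crystals}. They include the crystal of matrices and the crystals on affine Schubert cells. The positions of the finite singularities are variables, called the \emph{spectral parameters}.

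Let $\wh U$ be the group of formal loops $g\in G(\CC[[t^{-1}]])$ with $g(\infty)\in U$. Our main result (Theorem~\ref{thm:main}) is the following analogue of Chevalley's theorem.
\begin{quote}
\emph{A rational function on a loop crystal is $W$-invariant if and only if it takes equal values at any two generic points that have the same spectral parameters and are conjugate under $\wh U$.}
\end{quote}
The same theorem identifies the closure of a generic orbit of the translation lattice, up to birational equivalence, with a generalized Prym variety. It also shows that in simply-laced type, every invariant of a single nonzero translation is algebraic over the $W$-invariants.

The problem is thus reduced to a formal normal form at $t=\infty$. We find this normal form when the leading term of $b$ at $\infty$ permutes the affine Chevalley generators. The decoration of the crystal then splits into one summand for each orbit on the affine Dynkin diagram. These summands, the spectral parameters, and the coefficients of the characters of $b$ generate the field of invariants (Theorem~\ref{thm:generators}).

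For matrices we go from fields to rings (Theorem~\ref{thm:matrices}). Put $d=\gcd(m,n)$. The polynomial $R_0\ov R_0$-invariants form a polynomial ring, generated by the coefficients of the spectral curve and the $d$ linear forms
\[
F_r=\sum_{i+j-1\equiv r \ (\mathrm{mod}\ d)}x_i^j .
\]
Adjoining the column products or the row products gives the rings of $R_0$- and $\ov R_0$-invariants.

The main theorem rests on two arguments. The first compares the poles of a first-order deformation of $b$ with Serre duality on $\PP^1$. It controls the centralizer of $b$ at every point and shows that the Prym variety has no unipotent part. The second uses the symmetry $t\mapsto t+c$ of the family of loops. This symmetry moves the point $t=0$, where $W$ acts, into general position while keeping the Prym variety fixed.

\subsection{Outline of paper}

In \S\ref{sec:background} we define loop crystals and describe the action of $W$ on generic points. In \S\ref{sec:centralizer} we study the centralizer of a generic point, and in \S\ref{sec:orbits} we prove the main theorem. Generators are found in \S\ref{sec:generators}, and matrices are treated in \S\ref{sec:matrices}. In \S\ref{sec:final} we list some cases that the method does not reach.

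\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$ and $K=\CC(t)$. For $p\in\PP^1$, the completion of $K$ at $p$ is $K_p$, with ring of integers $O_p$. The valuation $v_p$ is extended to the algebraic closure of $K_p$. The ring of ad\`eles of $K$ is $\Ade$.

\section{Background on affine geometric crystals}\label{sec:background}

\subsection{Loop groups}

Let $G$ be a connected reductive group over $\CC$ whose derived group $G'$ is simply connected and almost simple, of rank $\ell$. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$. Put $T'=T\cap G'$ and $\g=\Lie G'$. The affine Weyl group is
\[
W=N_{G'}(T')(K_0)/T'(O_0)=W_0\ltimes Q^\vee .
\]
Let $\mathsf e_i,\mathsf f_i$ ($0\le i\le\ell$) be the affine Chevalley generators, where $\mathsf e_0\in t^{-1}\g_{-\theta}$ and $\mathsf f_0\in t\g_\theta$ for the highest root $\theta$. Put $x_i(c)=\exp(c\,\mathsf e_i)$. We view the simple roots $\alpha_i$ as characters of $T$, with $\alpha_0=\theta^{-1}$.

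We use three classical facts~\cite{St65,St68}.
\begin{enumerate}
\item[(S1)] The centralizer in $G'$ of a semisimple element of $G$ is connected. The stabilizer in $W_0$ of an element of $T$ is generated by the reflections in the roots that are trivial on it.
\item[(S2)] The non-regular elements of $G$ form a closed subset of codimension $3$. On the regular elements, the map $G\to T/W_0$ is smooth and each fiber is one conjugacy class.
\item[(S3)] The first Galois cohomology of a torus over $K$ or $K_p$ vanishes.
\end{enumerate}

Define
\[
H_0=\{g\in G(O_0): g(0)\in B^-\},\qquad H_\infty=\wh U=\{g\in G(O_\infty): g(\infty)\in U\},
\]
and $H_p=G(O_p)$ for $p\in\CC^*$. Put $H=\prod_pH_p\subset G(\Ade)$, and note that $G(K)\cap H=\{1\}$. Let $N^-\subset H_0$ be the subgroup defined by $g(0)\in U^-$. The group $\mc U=G'(\CC[t^{-1}])\cap\wh U$ contains all $x_i(c)$ and lies in $H_p$ for every $p\ne0$.

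There is a smooth affine group scheme $\mc G$ over $\PP^1$ with generic fiber $G$ and $\mc G(O_p)=H_p$. A $\mc G$-bundle is a $G$-bundle with a reduction to $B^-$ at $0$ and to $U$ at $\infty$. It is trivial exactly when the $G$-bundle is trivial and the two reductions are in general position. This is an open condition in families, and where it holds the trivialization is unique. The bundle defined by $g\in G(\Ade)$ is trivial if and only if $g\in G(K)H$.

\subsection{Loop crystals}

Fix $\dot w=g\,t^\nu$, with $g\in N_G(T)$ and $\nu$ a cocharacter of $T$. Fix also cocharacters $\lambda_1,\dots,\lambda_m$ of $T$, where $m\ge0$. For a tuple $a=(a_1,\dots,a_m)$ of distinct points of $\CC^*$, let $X_a$ be the set of $b\in G(K)$ such that
\[
b\in\wh U\dot w\wh U,\qquad b\in H_{a_j}(t-a_j)^{\lambda_j}H_{a_j}\ \ (j\in[m]),\qquad b\in H_p\ \text{ for all other }p .
\]
The map $b\mapsto(bH_p)_p$ identifies $X_a$ with the open subset of
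\begin{equation}\label{eq:cells}
\wh U\dot w\wh U/\wh U\times\prod_{j}H_{a_j}(t-a_j)^{\lambda_j}H_{a_j}/H_{a_j}
\end{equation}
on which the associated $\mc G$-bundle is trivial. Thus $X=\bigsqcup_aX_a$ is a smooth irreducible variety, or is empty. The functions $a_j$ on $X$ are the \emph{spectral parameters}.

For $b\in X$, write $b=u\,\gamma(b)$ with $u\in N^-$ and $\gamma(b)\in T$. Let $\chi_i^-(b)$ be the coefficient of $\mathsf f_i$ in $\log u$.

\begin{dfn}
We call $X$ a \emph{loop crystal} if it is nonempty and no $\chi_i^-$ vanishes identically on it. In that case we put $\varphi_i=1/\chi_i^-$, $\varepsilon_i=\varphi_i/\alpha_i(\gamma)$, and
\[
e_i^c(b)=x_i\bigl((c-1)\varphi_i(b)\bigr)\,b\,x_i\bigl((c^{-1}-1)\varepsilon_i(b)\bigr).
\]
\end{dfn}

These are the formulas for a unipotent crystal~\cite{BK00,Na}, in the conventions of~\cite{BFPS2}. A computation in $\mathrm{SL}_2$ shows that $e_i^c(b)\in H_0$ and $\gamma(e_i^c(b))=\alpha_i^\vee(c)\gamma(b)$. Hence $e_i^c$ acts birationally on $X$ and fixes $a$. The simple reflections $s_i=e_i^{\varepsilon_i/\varphi_i}$ are given by
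\begin{equation}\label{eq:reflection}
s_i(b)=x_i(\varepsilon_i-\varphi_i)\,b\,x_i(\varepsilon_i-\varphi_i)^{-1}.
\end{equation}

\begin{ex}\label{ex:crystals}\
\begin{enumerate}
\item[(a)] Let $m=0$, and let $\dot w$ represent an element of $W$ whose reduced words involve every $s_i$. Then $X$ is the geometric crystal on an affine Schubert cell~\cite{Na}.
\item[(b)] If $\dot w$ normalizes $\wh U$ and the $\lambda_j$ are minuscule, then~\eqref{eq:cells} is a product of partial flag varieties. For $G=\GL_n$ it is a product of Grassmannians, as in~\cite{Fr}. The crystal of matrices is the case of projective spaces; see \S\ref{sec:matrices}.
\item[(c)] In any type, take $\dot w=1$ and $(\lambda_1,\lambda_2)=(\lambda,-\lambda)$ with $\lambda$ regular. Then $X_a$ contains $b=\bigl(\frac{t-a_1}{t-a_2}\bigr)^\lambda$. For each $i$, it also contains $\exp(\mathsf f_i/(t-a_j))\,b$ for one of $j=1,2$. So $X$ is a loop crystal.
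\end{enumerate}
\end{ex}

\subsection{Generic points}

From now on $X$ is a loop crystal. Fix a countable algebraically closed field $k\subset\CC$ over which $\dot w$ and all the structure of $G$ are defined. We may enlarge $k$ so that any given rational function lies in $k(X)$. A point of $X$ is \emph{generic} if it lies on no proper subvariety defined over $k$. The generic points form one orbit of $\mathrm{Aut}(\CC/k)$, and each $s_i$ permutes them.

Let $b$ be generic. No root is constant on $\gamma(X)$, so $\gamma(b)$ is regular. Successive approximation then gives
\[
b=h_b\,d_b\,h_b^{-1},\qquad h_b\in N^-\cap G'(K_0),\quad d_b\in T(O_0),\quad d_b(0)=\gamma(b).
\]
In particular $b$ is regular semisimple. By (S1), its centralizer $J$ in $G'$ is a maximal torus over $K$, and $J(K_0)=h_bT'(K_0)h_b^{-1}$.

\begin{lemma}\label{lem:hecke}
The $s_i$ generate an action of $W$, with the following properties for generic $b$.
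\begin{enumerate}
\item For $v\in W$ there is $u\in\mc U$ such that $v(b)=ubu^{-1}$ and $h_{v(b)}^{-1}uh_b$ represents $v$.
\item For $\mu\in Q^\vee$, let $j_\mu\in J(\Ade)$ equal $h_bt^{-\mu}h_b^{-1}$ at $0$ and $1$ elsewhere. Then $j_\mu\in gH$ for some $g\in G(K)$, and $\mu(b)=g^{-1}bg$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=x_i(\varepsilon_i-\varphi_i)$. Since $\varepsilon_i\ne\varphi_i$, we have $u\in H_0s_iH_0$. The element $h_{s_i(b)}^{-1}uh_b$ lies in the same double coset. It conjugates $d_b$ to $d_{s_i(b)}$, so it normalizes $T$. By the Bruhat decomposition it represents $s_i$. Composing, we obtain (1) for any word in the $s_i$ with product $v$.

Since $\mc U\cap H_0=\{1\}$, the condition $u\in H_0\,v\,h_b^{-1}$ determines $u$. So the result depends only on $v$, and $W$ acts. For $v=\mu$, this condition says that $uj_\mu\in H$, which proves (2) with $g=u^{-1}$.
\end{proof}

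\section{The centralizer of a generic loop}\label{sec:centralizer}

Fix a generic $b\in X_a$. Let $\jj\subset\g(K)$ be the Lie algebra of $J$, and put $\jj_p=\jj\otimes K_p$. For $\xi\in\jj_p$, let $v_p(\xi)$ be the least valuation of an eigenvalue of $\ad\xi$. In this section we prove that $b$ is well behaved at every point of $\PP^1$, however small the crystal may be.

\begin{prop}\label{prop:local}\
\begin{enumerate}
\item The torus $J$ has no nontrivial cocharacter defined over $K$.
\item Let $\xi\in\jj_p$. Suppose that $v_p(\xi)\ge0$ if $p\ne\infty$, and $v_p(\xi)>0$ if $p=\infty$. Then $\xi\in\Lie H_p$.
\item The torus $J$ splits over each $K_{a_j}$.
\item Let $Z$ be a closed, conjugation-invariant $k$-subvariety of the adjoint group $G_{\mathrm{ad}}$, of codimension at least $2$. Then $b(p)$ does not map into $Z$ for any $p\in\CC^*\setminus\{a_1,\dots,a_m\}$.
\end{enumerate}
\end{prop}

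\subsection{First-order deformations}

We describe a vector bundle on $\PP^1$ by its generic fiber and its completed stalks. Let $\mc A$ be the bundle with generic fiber $\g(K)$ and stalks $\mc A_p=\g(K_p)\cap\Lie H_p$. Its sections are required to have their $\Lie U$-part vanish at $0$ and their $\Lie B^-$-part vanish at $\infty$. Hence $\mc A\cong\mc O(-1)^{\dim\g}$, and $H^0(\mc A)=H^1(\mc A)=0$.

Let $\pr\colon\g(K)\to\jj$ be the orthogonal projection for the Killing form $\kappa$. Put
\[
\mc N=\mc A+\Ad_b\mc A,\qquad \mc C=\mc N/(1-\Ad_b)\mc A,\qquad \mc L=\pr(\mc N)=\pr(\mc A).
\]
Since $b$ is semisimple, $\pr$ induces a surjection $\mc C\to\mc L$ with torsion kernel. The sheaf $(1-\Ad_b)\mc A$ is a quotient of $\mc A$, so its $H^1$ vanishes. Therefore both maps
\begin{equation}\label{eq:onto}
H^0(\mc N)\longrightarrow H^0(\mc C)\longrightarrow H^0(\mc L)
\end{equation}
are surjective.

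A tangent vector $\delta$ to $X_a$ at $b$ gives a section $\delta(b)b^{-1}$ of $\mc N$. (Its central component is regular everywhere and vanishes at $\infty$, so it is zero.) Since $\Ad_b\mc A\cong\mc A$ has no cohomology,
\[
H^0(\mc N)\cong\bigoplus_p\mc A_p/(\mc A_p\cap\Ad_b\mc A_p),
\]
which is the tangent space of~\eqref{eq:cells}. So every section of $\mc N$ comes from a tangent vector.

\begin{lemma}\label{lem:poles}
Every $s\in H^0(\mc L)$ satisfies $v_p(s)>-1$ for all $p$, and $v_p(s)\ge0$ for $p\in\{a_1,\dots,a_m,\infty\}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:onto}, $s=\pr(\delta(b)b^{-1})$ for a tangent vector $\delta$. Embed $k(X)$ in $\CC$ by evaluation at $b$. Then $\delta$ is a $k$-derivation $k(X)\to\CC$ with $\delta(a_j)=0$. Extend it to a derivation of $\CC$, then to $K$ by $\delta(t)=0$, and then uniquely to the algebraic closure of $K$. Diagonalizing $b$, we see that the eigenvalues of $\ad s$ are the elements $\delta(y)/y$, where $y$ runs over the eigenvalues of $\Ad_b$.

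For $p\ne\infty$, expand $y=\sum_ec_ez^e$ as a Puiseux series in $z=t-p$. By the uniqueness of the extension,
\[
\delta(y)=\sum_e\delta(c_e)z^e-\delta(p)\sum_ee\,c_ez^{e-1}.
\]
If $p=a_j$, the second sum drops out, so $v_p(\delta(y)/y)\ge0$. The same holds at $\infty$, with $z=t^{-1}$. At any other point $y$ is a unit. The term $e=0$ of the second sum is zero, so $v_p(\delta(y))>-1$.
\end{proof}

\subsection{Duality}

We use the pairings $\Res_p\kappa(\xi,\eta)\,dt/t$. The dual lattice $\mc A_p^\perp$ is $\g(O_p)$ for $p\in\CC^*$. At $0$ (resp., $\infty$), it consists of the elements of $\g(O_p)$ whose value lies in $\Lie U^-$ (resp., $\Lie B$). The dual of $\mc L_p$ in $\jj_p$ is $\mc L_p^\perp=\jj_p\cap\mc A_p^\perp$. Thus
\begin{equation}\label{eq:dual}
\xi\in\mc L_p^\perp\ \Longrightarrow\ v_p(\xi)\ge0,\qquad\qquad \xi\in\mc L_0^\perp\ \Longrightarrow\ v_0(\xi)\ge1,
\end{equation}
where the second statement uses that $J$ splits over $K_0$. Serre duality identifies $H^1(\mc L^\perp)$ with the dual of $H^0(\mc L)$, and $H^1(\mc L(-p))$ with the dual of $H^0(\mc L^\perp(p))$. Note also that if $\zeta\in\jj$ has $v_p(\zeta)\ge0$ for all $p$, then the eigenvalues of $\ad\zeta$ are algebraic functions without poles, hence constants.

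\begin{proof}[Proof of Proposition~\ref{prop:local}]
(1) Suppose $\mu$ is a nontrivial cocharacter over $K$. Let $V\subset\g(K)$ be the sum of its positive weight spaces, and let $e>0$ be the weight of $\mu$ on $\det V$. For $l\in\ZZ$, let $\mc A^l$ be obtained from $\mc A$ by applying $\Ad\mu(t)^{-l}$ to the stalk at $0$. Then $\deg(V\cap\mc A^l)=\deg(V\cap\mc A)+le$. But $\mc A^l\cong\mc A$ by Lemma~\ref{lem:hecke}(2), and nonzero subbundles of $\mc A$ have negative degree. This is a contradiction for large $l$.

(2) For $p=0$ the claim follows from $h_b\in H_0$. Let $p\ne0$, and regard $\xi$ as an ad\`ele supported at $p$. For $s\in H^0(\mc L)$, the element $\kappa(\xi,s)\in K_p$ has integer valuation. By Lemma~\ref{lem:poles}, this valuation is $>-1$ if $p\ne\infty$, and $>0$ if $p=\infty$. In both cases the residue pairing is zero. So $\xi$ has trivial class in $H^1(\mc L^\perp)$.

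This means that there is $\zeta\in\jj$ with $\xi-\zeta\in\mc L_p^\perp$ and $\zeta\in\mc L_{p'}^\perp$ for all $p'\ne p$. By~\eqref{eq:dual}, the eigenvalues of $\ad\zeta$ are constant and vanish at $0$. Hence $\zeta=0$ and $\xi\in\mc A_p^\perp$. For $p\in\CC^*$ this is the claim. For $p=\infty$, the value of $\xi$ is a nilpotent element of $\Lie B$, so it lies in $\Lie U$.

For the last two parts, we first show that
\begin{equation}\label{eq:generated}
H^1(\mc L(-p))=0\qquad\text{for all }p\in\CC^*.
\end{equation}
Let $\zeta\in H^0(\mc L^\perp(p))$. By~\eqref{eq:dual}, the element $\frac{t-p}{t}\zeta$ has constant eigenvalues. It is therefore a Galois-invariant element of the complexified cocharacter lattice of $J$, and it is zero by (1). This proves~\eqref{eq:generated}. It follows that $H^1(\mc C(-p))=0$ as well, so $\mc L$ and $\mc C$ are generated at $p$ by their global sections.

(3) Let $p=a_j$. By Lemma~\ref{lem:poles} and~\eqref{eq:generated}, every $s\in\mc L_p$ has $v_p(s)\ge0$. Hence $\mc L_p^\perp$ contains every $\xi\in\jj_p$ with $v_p(\xi)>-1$. If $J$ were not split at $p$, then inertia would have an eigenvector $\xi_0$ with nontrivial eigenvalue on the complexified cocharacter lattice. Then $(t-p)^{-e}\xi_0\in\jj_p$ for some $0<e<1$, contradicting~\eqref{eq:dual}.

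(4) The fiber of $\mc C$ at $p$ is $\g/(1-\Ad_{b(p)})\g$. By~\eqref{eq:onto} and~\eqref{eq:generated}, the tangent space of $X_a$ maps onto it. So the map $(g,b',p')\mapsto g\,b'(p')\,g^{-1}$ from $G'\times X\times\CC^*$ to $G_{\mathrm{ad}}$ is smooth at $(1,b,p)$. Suppose $b(p)$ maps into $Z$. Then a component of $\{(b',p'):b'(p')\in Z\}$ through $(b,p)$ has dimension at most $\dim X-1$, and it is defined over $k$. Its projection to $X$ contains $b$, contradicting genericity.
\end{proof}

\section{Orbit closures and $\wh U$-conjugacy}\label{sec:orbits}

We now state the main result.

\begin{thm}\label{thm:main}
Let $X$ be a loop crystal.
\begin{enumerate}
\item A function $f\in k(X)$ is $W$-invariant if and only if $f(b)=f(b')$ whenever $b,b'$ are generic, have the same spectral parameters, and are conjugate under $\wh U$.
\item Let $b$ be generic. There is a commutative algebraic group $P_b$ with semi-abelian identity component, together with a homomorphism $\iota\colon Q^\vee\to P_b$ whose image is Zariski dense. There is also an injective morphism $\Phi$ to $X$ from an open subset of $P_b$ containing $\iota(Q^\vee)$, such that $\Phi(\iota(\mu))=\mu(b)$ for all $\mu\in Q^\vee$.
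\item If $G'$ is simply laced, then every rational function fixed by one nonzero translation is algebraic over $\CC(X)^W$.
\end{enumerate}
\end{thm}

We construct $P_b$ in \S\ref{sec:prym} and prove density in \S\ref{sec:density}. In \S\ref{sec:localglobal} we show that conjugacy at $\infty$ forces conjugacy at all other points.

\subsection{The Prym variety}\label{sec:prym}

Let $b\in X_a$ be generic. Define its \emph{class} $\mathrm{Cl}(b)$ to be the set of $b'\in X_a$ that are $H_p$-conjugate to $b$ for every $p$. Following the standard construction for Higgs bundles~\cite{Ngo}, put
\[
P_b=J(K)\backslash J(\Ade)/(J(\Ade)\cap H).
\]
Let $P_b^\circ$ be the set of classes of those $j$ that can be written as $j=gh$ with $g\in G(K)$ and $h\in H$. For such a class, define
\[
\Phi(j)=g^{-1}bg=h_p\,b\,h_p^{-1}\in\mathrm{Cl}(b).
\]
Let $\iota(\mu)$ be the class of $j_\mu$. Then $\Phi(\iota(\mu))=\mu(b)$ by Lemma~\ref{lem:hecke}(2).

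Let $L/K$ be the splitting field of $J$, with Galois group $\Gamma$, and let $Y$ be the cocharacter lattice of $J$ over $L$. Let $C$ be the smooth projective curve with function field $L$, and let $\mm$ be the \emph{reduced} fiber of $C$ over $\infty$. The group $\Pic_\mm(C)$ of line bundles trivialized along $\mm$ has semi-abelian identity component. Put $A=Y\otimes\Pic_\mm(C)$.

\begin{lemma}\label{lem:prym}
The map $\Phi\colon P_b^\circ\to\mathrm{Cl}(b)$ is a bijection. The norm from $L$ to $K$ induces a $\Gamma$-invariant surjection $A\to P_b$ with closed kernel. This makes $P_b$ an algebraic group of finite type, in which $P_b^\circ$ is open, and $\Phi$ is a morphism.
\end{lemma}

\begin{proof}
If $j=gh$, then the image of $g$ in the torus $G/G'$ is regular everywhere and trivial at $\infty$. So $g\in G'(K)$. If $\Phi(gh)=\Phi(g'h')$, it follows that $g'g^{-1}\in J(K)$, and the two classes agree. Now let $b'\in\mathrm{Cl}(b)$. Each $H_p$ is generated by $H_p\cap G'(K_p)$ and central elements, so $b'=h_pbh_p^{-1}$ with $h_p\in H_p\cap G'(K_p)$. By (S3), $b'=g^{-1}bg$ for some $g\in G'(K)$. Then $j=gh$ lies in $J(\Ade)$, and $\Phi(j)=b'$. Thus $\Phi$ is bijective.

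The group $A$ is the quotient of $J(\Ade\otimes L)$ by $J(L)$ and by the groups $Y\otimes O_q^\times$ for $q\in C$, where for $q\in\mm$ we take only the units with value $1$. The norm of an element of one of these local groups has the form $\exp\xi$, with $\xi$ as in Proposition~\ref{prop:local}(2). Then $\xi\in\Lie H_p$. In a faithful representation the exponential series converges coefficient by coefficient, so $\exp\xi\in H_p$. Hence the norm induces a map $A\to P_b$. The kernel of the norm is a torus, so the local norms are surjective by (S3), and so is this map.

We next show that the construction is algebraic. Let $\mc R_1$ be the smooth affine group scheme over $\PP^1$ of units on $C$ that equal $1$ along $\mm$; it is a dilatation of the Weil restriction of $\mathbb G_m$. Put $\mc R=Y\otimes\mc R_1$. We have just seen that the norm sends $\mc R(O_p)$ into $\mc G(O_p)$ for all $p$. As $\mc R$ is smooth and $\mc G$ is affine, the norm extends to a homomorphism $\mc R\to\mc G$ \cite[\S1.7]{BT}.

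The Poincar\'e bundle gives an $\mc R$-torsor on $\PP^1\times A$, and hence a family of $\mc G$-bundles. Since $b$ centralizes the image of $\mc R$, it defines an automorphism of this family away from $a_1,\dots,a_m,\infty$. The preimage $A^\circ$ of $P_b^\circ$ is the open set over which the bundles are trivial. Writing the automorphism in the unique trivialization gives a morphism $A^\circ\to X_a$ that induces $\Phi$.

The kernel of $A\to P_b$ is the fiber of this morphism over $b$. It is a locally closed subgroup, hence closed. Finally, the component group of $P_b$ is a quotient of the coinvariants $Y_\Gamma$, which are finite by Proposition~\ref{prop:local}(1).
\end{proof}

\subsection{Density}\label{sec:density}

Call a point $q\in C\setminus\mm$ \emph{good} if it has the following property for every $\mu\in Y$: any closed subgroup of $P_b$ that contains the image of $\mu\otimes q$ also contains the image of $(\ZZ\Gamma\mu)\otimes\Pic_\mm(C)$.

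\begin{lemma}\label{lem:good}
Every point of $C$ over $t=0$ is good.
\end{lemma}

\begin{proof}
We first show that only countably many points are not good. The group $P_b$ has only countably many closed subgroups, because its identity component is semi-abelian. Indeed, a connected subgroup is determined by a sublattice of the first homology, and a general closed subgroup is generated by a connected one and finitely many torsion points.

Fix $\mu$ and a closed subgroup $S$. The set of $q$ for which $\mu\otimes q$ maps into $S$ is closed, so it is finite or equal to $C\setminus\mm$. In the second case $S$ contains the image of $\mu\otimes\Pic_\mm(C)$, and hence that of $(\ZZ\Gamma\mu)\otimes\Pic_\mm(C)$ by $\Gamma$-invariance. So every point outside a countable union of finite sets is good.

We now move the origin. Since $\gamma(b)$ is regular, the conjugation map $U\times B^-\to G$ is a local isomorphism at $(1,b(0))$. So for small $c$ there is $u(c)\in U$, holomorphic in $c$ and with $u(0)=1$, such that
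\[
b_c(t)=u(c)\,b(t+c)\,u(c)^{-1}
\]
satisfies $b_c(0)\in B^-$. The substitution $t\mapsto t+c$ preserves $\wh U\dot w\wh U$, because $(1+c/t)^\nu\in\wh U$. Thus $b_c$ lies in $X$, with spectral parameters $a_j-c$. The holomorphic curve $c\mapsto b_c$ passes through $b$, so $b_c$ is generic for all but countably many small $c$.

The curve attached to $b_c$ is $C$, with coordinate $t-c$, and $P_{b_c}=P_b$ as quotients of $A$. To see the latter, note that the groups $J(K_p)\cap H_p$ could change only at the old and the new origin. At both of these points $b$ has a regular semisimple value, so the group is the maximal bounded subgroup of $J(K_p)$ in either convention.

We can therefore choose $c$ so that $b_c$ is generic and all points over $t=c$ are good. The lemma then holds for $b_c$. Its statement is preserved by $\mathrm{Aut}(\CC/k)$, so it holds for every generic point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
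Embed $L$ in $K_0$, and let $q$ be the corresponding point of $C$. Conjugation by $h_b$ identifies $Y$ with $Q^\vee$, and $\iota(\mu)$ is the image of $\mu\otimes q$ up to sign. By Lemma~\ref{lem:good}, $\iota(Q^\vee)$ is dense. The remaining assertions are in Lemma~\ref{lem:prym}.
\end{proof}

In particular,
\begin{equation}\label{eq:dense}
\mathrm{Cl}(b)\subset\ov{Q^\vee\cdot b}.
\end{equation}

\subsection{From one point to all points}\label{sec:localglobal}

\begin{lemma}\label{lem:localglobal}
If $b,b'\in X_a$ are generic and conjugate under $\wh U$, then $v(b')\in\mathrm{Cl}(b)$ for some $v\in W_0$.
\end{lemma}

\begin{proof}
The loops $b$ and $b'$ have the same image in $(T/W_0)(K)$. So $d_b$ and $d_{b'}$ are $W_0$-conjugate. By Lemma~\ref{lem:hecke}(1), after replacing $b'$ by some $v(b')$ we have $d_{b'}=d_b$. Then $b$ and $b'$ are conjugate under $H_0$, and they are still conjugate under $\wh U$.

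Let $p=a_j$. By Proposition~\ref{prop:local}(3), $\jj_p$ contains a regular element $\xi$ with constant eigenvalues. By Proposition~\ref{prop:local}(2), $\xi\in\g(O_p)$. Its reduction is regular semisimple, so an element of $G(O_p)$ conjugates $\xi$ into $\Lie T$, and hence $b$ into $T(K_p)$. The same applies to $b'$. The two resulting elements of $T(K_p)$ are $W_0$-conjugate, so $b$ and $b'$ are conjugate under $G(O_p)$.

At the remaining points, $b(p)$ and $b'(p)$ are regular by Proposition~\ref{prop:local}(4) and (S2). So $b$ and $b'$ are conjugate under $G(O_p)$, by (S2) and Hensel's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (3)]
(1) Suppose $f$ satisfies the stated condition. For generic $b$, we have $f(s_i(b))=f(b)$ by~\eqref{eq:reflection}, so $f$ is invariant. Conversely, let $f$ be invariant, and let $b,b'$ be as in the statement. By Lemma~\ref{lem:localglobal} and~\eqref{eq:dense}, some $v(b')$ lies in the closure of the orbit of $b$. The function $f$ is constant on this orbit and regular at the generic point $v(b')$. Hence $f(b')=f(v(b'))=f(b)$.

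(3) We claim that $\Gamma=W_0$. Here we identify $\Gamma$ with the group $\Gamma_b$ of $v\in W_0$ such that $v(d_b)$ is Galois conjugate to $d_b$ over $K$. This subgroup is unchanged when $\mathrm{Aut}(\CC/k)$ is applied to $b$, so it is the same for all generic points. Since $\Gamma_{v(b)}=v\Gamma_bv^{-1}$, it is normal in $W_0$.

By Proposition~\ref{prop:local}(1), $\Gamma\ne1$. As the affine line is simply connected, $C$ ramifies over some $p\ne\infty$. We have $p\ne0$, and $p\ne a_j$ by Proposition~\ref{prop:local}(3). The inertia group at a point $q$ over $p$ fixes $d_b(q)\in T$, which is conjugate to the semisimple part of $b(p)$. By Proposition~\ref{prop:local}(4), at most one pair of opposite roots is trivial on $d_b(q)$. So $\Gamma$ contains a reflection, by (S1). In simply-laced type all reflections are conjugate, and the claim follows.

Now let $f\in k(X)$ be fixed by $\mu\ne0$. Since $W_0$ acts irreducibly, $\ZZ\Gamma\mu$ has finite index in $Y$. By Lemma~\ref{lem:good}, the closure of $\iota(\ZZ\mu)$ contains $\iota(NQ^\vee)$ for some $N\ge1$. As in (1), it follows that $f$ is fixed by $NQ^\vee$. This subgroup has finite index in $W$, so $f$ is algebraic over $\CC(X)^W$.
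\end{proof}

\section{Spectral functions and the decoration}\label{sec:generators}

In this section we assume that $\omega=\Ad\dot w$ permutes $\mathsf e_0,\dots,\mathsf e_\ell$. This holds for matrices, and for Example~\ref{ex:crystals}(c) in every type. Then $\dot w$ normalizes $\wh U$, so $X_a\subset\dot w\wh U$.

Let $\chi_i^+\colon\wh U\to\CC$ be the homomorphism that takes the coefficient of $\mathsf e_i$ in the logarithm. For each orbit $I$ of $\omega$ on $\{0,\dots,\ell\}$, define
\[
F_I(b)=\sum_{i\in I}\chi_i^+(\dot w^{-1}b),\qquad b\in\dot w\wh U .
\]
Each $F_I$ is invariant under conjugation by $\wh U$. For $i\in I$ we have
\begin{equation}\label{eq:decoration}
F_I(e_i^c(b))=F_I(b)+(c-1)\varphi_i(b)+(c^{-1}-1)\varepsilon_i(b),
\end{equation}
and the other crystal operators fix $F_I$. So $\sum_IF_I$ is a decoration in the sense of~\cite{BK07}. By a \emph{spectral function} we mean a Taylor coefficient at $t=0$ of the trace of $b(t)$ in a representation of $G$.

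\begin{thm}\label{thm:generators}
If $\Ad\dot w$ permutes $\mathsf e_0,\dots,\mathsf e_\ell$, then $\CC(X)^W$ is generated by the spectral parameters, the spectral functions, and the functions $F_I$.
\end{thm}

The proof uses a normal form of Drinfeld--Sokolov type~\cite{DS}. Give $\Lie\wh U$ the principal grading, in which $\mathsf e_i$ has degree $1$ and $t^{-1}$ has degree $h$, the Coxeter number. This grading is preserved by $\omega$. By a theorem of Kostant~\cite{Ko}, $\sum_ic_i\mathsf e_i$ is regular semisimple when all $c_i$ are nonzero.

\begin{lemma}\label{lem:normal}
Let $b\in\dot w\wh U$ have all $F_I(b)\ne0$, and put $\xi_1=\sum_I\frac{F_I(b)}{|I|}\sum_{i\in I}\mathsf e_i$.
\begin{enumerate}
\item The element $b$ is $\wh U$-conjugate to $\dot w\exp(\xi_1+\xi_2+\cdots)$, where $\xi_l$ has degree $l$, is fixed by $\omega$, and commutes with $\xi_1$.
\item Suppose $b'\in\dot w\wh U$ has the same values $F_I$ and is conjugate to $b$ over the algebraic closure of $K_\infty$. Then $b'$ is $\wh U$-conjugate to $b$.
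\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $b=\dot w\exp\xi$. Conjugation by $\exp\eta$, with $\eta$ of degree $l$, adds $(\omega^{-1}-1)\eta$ to the degree $l$ part of $\xi$ and leaves the lower parts alone. Since $\omega$ has finite order, we can make $\xi$ fixed by $\omega$, one degree at a time. Its degree $1$ part is then $\xi_1$.

If $\eta$ is fixed by $\omega$, the conjugation keeps $\xi$ fixed by $\omega$. It adds $[\eta,\xi_1]$ in degree $l+1$ and changes nothing in lower degrees. The operator $\ad\xi_1$ is semisimple, homogeneous, and commutes with $\omega$. So we can move each part of $\xi$ into its kernel in turn.

(2) Let $\dot w\exp\xi$ and $\dot w\exp\xi'$ be normal forms of $b$ and $b'$. Some power $\dot w^N$ is central, so $\exp(N\xi)$ and $\exp(N\xi')$ are conjugate, and hence so are $\xi$ and $\xi'$. Both lie in the Cartan subalgebra that centralizes $\xi_1$. So $\xi'=v\xi$ for an element $v$ of its Weyl group.

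Conjugation by $t^{\rho^\vee/h}$ shows that every root of this Cartan subalgebra takes values in $\CC\,t^{-l/h}$ on elements of degree $l$. Comparing the coefficients of $t^{-1/h}$ gives $v\xi_1=\xi_1$. Since $\xi_1$ is regular, $v=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generators}]
The listed functions are invariant by~\eqref{eq:reflection}. Let $f\in k(X)$ be invariant, and let $b$ be generic. By~\eqref{eq:decoration}, all $F_I(b)$ are nonzero. Let $E\subset\CC$ be the field generated over $k$ by the values of the listed functions at $b$.

For $\sigma\in\mathrm{Aut}(\CC/E)$, the point $\sigma(b)$ is generic and has the same spectral parameters and the same $F_I$ as $b$. The two loops are semisimple with equal characters, so they are conjugate over an algebraic closure. By Lemma~\ref{lem:normal} they are $\wh U$-conjugate. Theorem~\ref{thm:main}(1) now gives $\sigma(f(b))=f(\sigma(b))=f(b)$. Hence $f(b)\in E$. Evaluation at $b$ is injective on $k(X)$, so $f$ lies in the field generated by the listed functions.
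\end{proof}

\section{The fields $\Inv_{R_0}$, $\Inv_{\ov R_0}$, and $\Inv_{R_0\ov R_0}$, and their polynomial subrings}\label{sec:matrices}

\subsection{Generators}

Let $m,n\ge2$, and put $d=\gcd(m,n)$, $m'=m/d$, $n'=n/d$. Extend the standard basis of $K^n$ by $\mathbf e_{l+n}=t\,\mathbf e_l$ for $l\in\ZZ$. Let $\Lambda$ be the matrix with $\Lambda\mathbf e_l=\mathbf e_{l+1}$, so that $\Lambda^n=t$. For a matrix $\xx$ with rows $\xx_i=(x_i^1,\dots,x_i^n)$, put
\[
\wh W(\xx_i)=\Lambda+\diag(\xx_i),\qquad \wh M=\wh W(\xx_1)\cdots\wh W(\xx_m).
\]
Give $x_i^j$, $y$, $t$ the degrees $1$, $m$, $n$. The characteristic polynomial of $\wh M$ is homogeneous of degree $mn$, and has the form
\begin{equation}\label{eq:curve}
f(y,t)=\bigl(y^{n'}-t^{m'}\bigr)^d+\sum_{im+jn<mn}c_{ij}\,y^it^j .
\end{equation}
Let $\pi_i=\prod_jx_i^j$ and $\ov\pi_j=\prod_ix_i^j$ be the row and column products. Let $F_r$, for $r\in\ZZ/d\ZZ$, be the sum of the $x_i^j$ with $i+j-1\equiv r\pmod d$.

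\begin{thm}\label{thm:matrices}\
\begin{enumerate}
\item We have $\CC[x_i^j]\cap\Inv_{R_0\ov R_0}=\CC[c_{ij},F_r]$. The relations among these generators are generated by
\begin{equation}\label{eq:relation}
F_1\cdots F_d+\sum_{im+jn=mn-d}c_{ij}=0 .
\end{equation}
Thus the ring is a polynomial ring in $(mn+m+n+d-2)/2$ variables.
\item The rings $\CC[x_i^j]\cap\Inv_{\ov R_0}$ and $\CC[x_i^j]\cap\Inv_{R_0}$ are obtained from this ring by adjoining the $\pi_i$ and the $\ov\pi_j$, respectively. Both are polynomial rings.
\item Each of the three fields is the fraction field of its subring of polynomials.
\end{enumerate}
\end{thm}

\begin{ex}\
\begin{enumerate}
\item[(a)] For $m=n=2$, the ring of $R_0\ov R_0$-invariants is freely generated by
\[
x_1^1+x_2^2,\qquad x_1^2+x_2^1,\qquad x_1^1x_1^2+x_2^1x_2^2,\qquad x_1^1x_1^2x_2^1x_2^2 .
\]
The invariant of odd degree observed in~\cite[\S8.1]{BFPS2} is the sum of the first two.
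\item[(b)] For $m=n=3$, the free generators have degrees $1,1,1,3,3,6,6,9$.
\item[(c)] The coefficients $c_{ij}$ alone generate the $R_0\ov R_0$-invariants if and only if $m$ and $n$ are coprime.
\end{enumerate}
\end{ex}

\subsection{Rational invariants}

Take $G=\GL_n$, $\dot w=\Lambda^m$, and $\lambda_1=\dots=\lambda_m=(1,0,\dots,0)$. Then $\dim X=mn$. The determinant of $\wh W(\xx_i)$ has a simple zero at $a_i=(-1)^n\pi_i$. So $\xx\mapsto\wh M\in X_a$ is defined when the $\pi_i$ are distinct and nonzero. This map is injective: the kernel of $\wh M(a_m)$ determines $\xx_m$, and the other rows follow by induction. Hence it is birational. It carries $\ov R_j$ to $s_j$; see~\cite[Lem.~3.2]{KNY}, or~\cite[Prop.~2.4, Lem.~4.3, Rem.~4.7]{BFPS2}.

The automorphism $\omega$ rotates the affine Dynkin diagram by $m$ steps, so its orbits are the residue classes modulo $d$. The coefficient of $\Lambda^{m-1}$ in $\wh M$ shows that the functions $F_I$ are the $F_r$. Theorem~\ref{thm:generators} gives
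\begin{equation}\label{eq:field}
\Inv_{\ov R_0}=\CC(c_{ij},F_r,\pi_i).
\end{equation}

The maps $R_1,\dots,R_{m-1}$ fix $\wh M$ and act on the $\pi_i$ by adjacent transpositions. Cyclic rotation of the rows conjugates $\wh M$ and permutes the $F_r$. It also conjugates $R_1$ to $R_0$. So the $c_{ij}$ and $F_r$ are fixed by all of $R_0,\dots,R_{m-1}$.

To prove~\eqref{eq:relation}, let $\xx$ be generic and replace $\wh M$ by its normal form $\Lambda^m\exp(\xi_1+\cdots)$. We have $(n'\xi_1)^d=F_1\cdots F_d\,\Lambda^{-d}$. So the leading term of $(\wh M^{n'}-t^{m'})^d$ is $F_1\cdots F_d\,\Lambda^{mn-d}$. Now~\eqref{eq:relation} is the coefficient of $\Lambda^{mn-d}$ in the Cayley--Hamilton identity $f(\wh M,t)=0$.

\subsection{Polynomial invariants}

Let $\mc B$ be the variety of tuples $(f,F,\pi)$, with $f$ of the form~\eqref{eq:curve}, that satisfy~\eqref{eq:relation} and
\[
f(0,t)=(-1)^d\prod_i\bigl(t-(-1)^n\pi_i\bigr).
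\]
The second condition expresses the $c_{0j}$ as the elementary symmetric functions of the $\pi_i$, up to sign. The sum in~\eqref{eq:relation} contains a term with $i>0$. Indeed, $im'+jn'=dm'n'-1$ has a solution in nonnegative integers, and if $i=0$ then $n'=1$, in which case there is also a solution with $i=1$. So $\mc B$ is an affine space. We have defined a morphism $\CC^{mn}\to\mc B$, and we must show that its image is large.

\begin{lemma}\label{lem:formal}
Let $(f,F,\pi)\in\mc B$, and suppose that at most one $F_r$ is zero. Then some $b\in\Lambda^m\wh U$ has characteristic polynomial $f$ and the given values $F_r$. If no $F_r$ is zero, then $f$ is irreducible.
\end{lemma}

\begin{proof}
Substitute $t=s^{-n'}$ and $y=s^{-m'}(1+z)$. Then
\[
s^{m'n}f=\bigl((1+z)^{n'}-1\bigr)^d+\sum c_{ij}\,s^{(mn-im-jn)/d}(1+z)^i .
\]
By Hensel's lemma this has a factor $z^d-\sum_{l<d}\beta_lz^l$ with $\beta_l\in s\,\CC[[s]]$. The corresponding factor of $f$ has $n'$ distinct conjugates over $K_\infty$, and their product is $f$. Let $\beta$ be the coefficient of $s$ in $\beta_0$. Setting $z=0$ and using~\eqref{eq:relation}, we get $(n')^d\beta=F_1\cdots F_d$. If $\beta\ne0$, the factor is an Eisenstein polynomial, so $f$ is irreducible.

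Let $s$ act on $K_\infty^n$ as $\Lambda^{-d}$. Then $\mathbf e_1,\dots,\mathbf e_d$ is a basis over $\CC((s))$. Define a $\CC((s))$-linear operator $N$ by $N\mathbf e_l=\mathbf e_{l-1}$ for $1<l\le d$, and $N\mathbf e_1=\sum_l\beta_l\mathbf e_{d-l}$. Then $\Lambda^m(1+N)$ lies in $\Lambda^m\wh U$ and has characteristic polynomial $f$. Its values $F_r$ are $n',\dots,n',n'\beta$.

Conjugation by $\Lambda$ permutes these values cyclically. Conjugation by constant diagonal matrices of period $d$ rescales them by arbitrary factors with product $1$. These operations produce the given tuple $F$.
\end{proof}

The next lemma adapts the construction of difference operators from curves~\cite{vMM}.

\begin{lemma}\label{lem:image}
Let $(f,F,\pi)\in\mc B$. Suppose that at most one $F_r$ is zero, that $f$ is irreducible, and that the affine curve $f=0$ is smooth at its points on the two coordinate axes. Then $(f,F,\pi)$ is in the image of $\CC^{mn}$.
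\end{lemma}

\begin{proof}
Take $b$ from Lemma~\ref{lem:formal}, and let $y$ act on $V=K_\infty^n$ by $b$. Then $V$ is free of rank one over $K_\infty[y]/(f)$. Choosing a generator embeds the function field of the curve in $V$. Let $V_l$ be the $O_\infty$-lattice spanned by the $\mathbf e_{l'}$ with $l'\le l$.

For a divisor $D$ supported at smooth points of the affine curve, let $R(D)$ be the associated invertible module over $\CC[y,t]/(f)$. The pair $(R(D),V_l)$ defines a vector bundle on $\PP^1$, with
\[
H^0=R(D)\cap V_l,\qquad H^1=V/(R(D)+V_l).
\]
Let $P_1,\dots,P_m$ be the zeros of $y$, ordered so that $t(P_i)=(-1)^n\pi_i$. Let $Q_1,\dots,Q_n$ be the zeros of $t$. Extend both sequences periodically, and put
\[
D_{ij}=D-P_1-\dots-P_i-Q_1-\dots-Q_j .
\]
We claim that $D$ can be chosen so that
\begin{equation}\label{eq:direct}
V=R(D_{ij})\oplus V_{i+j-1}\qquad\text{for all }i,j\ge0 .
\end{equation}
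Multiplication by $y$ and by $t$ shows that this is a condition on only $mn$ bundles. They have the same Euler characteristic, which we make zero by the choice of $\deg D$. Since the curve is irreducible, subtracting a general point from $D$ lowers each nonzero $h^0$ by one. By Serre duality, adding a general point lowers each nonzero $h^1$ by one. Doing both lowers every nonzero $h^0$ and keeps the others zero. Repeating this proves the claim.

Let $\psi_{ij}$ be the unique element of $R(D_{ij})$ in $\mathbf e_{i+j}+V_{i+j-1}$. Uniqueness gives $\psi_{i+m,j}=y\psi_{ij}$ and $\psi_{i,j+n}=t\psi_{ij}$. The difference $\psi_{ij}-\psi_{i-1,j+1}$ lies in $R(D_{i-1,j})\cap V_{i+j-1}$, which is spanned by $\psi_{i-1,j}$. So there are numbers $x_i^j$ with
\[
\psi_{ij}=\psi_{i-1,j+1}+x_i^j\,\psi_{i-1,j}.
\]
Let $\Psi_i$ be the matrix with columns $\psi_{i1},\dots,\psi_{in}$. Then $\Psi_i=\Psi_{i-1}\wh W(\xx_i)$, $\Psi_m=b\Psi_0$, and $\Psi_0\in\wh U$. Hence $\wh M=\Psi_0^{-1}b\Psi_0$ has the required $f$ and $F$.

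By~\eqref{eq:direct}, the columns of $\Psi_i$ form a $\CC[t]$-basis of $R(D_{i1})$. So $\det\wh W(\xx_i)$ vanishes at $t(P_i)$, and the row products are the given $\pi_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrices}]
We show that the image of $\CC^{mn}\to\mc B$ is dense in $\mc B$ and meets every irreducible hypersurface in a dense subset. The projection from $\mc B$ to the affine space of all polynomials~\eqref{eq:curve} is surjective with fibers of dimension $d-1$. So it preserves codimension under preimages.

Two of the $F_r$ vanish only in codimension $2$. A singularity at a given point imposes three independent linear conditions on $c_{00},c_{10},c_{01}$. So a singularity somewhere on the axes also occurs only in codimension at least $2$. By Lemma~\ref{lem:formal}, $f$ is irreducible off the hypersurfaces $F_r=0$. By Lemma~\ref{lem:image}, only these hypersurfaces remain to be checked.

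If $(m,n)\ne(2,2)$, then $c_{00},c_{10},c_{01}$ do not occur in~\eqref{eq:relation}. By Bertini's theorem, $f$ is then irreducible at a general point of $F_r=0$, and Lemma~\ref{lem:image} applies. If $(m,n)=(2,2)$, then $F_1,F_2,\pi_1,\pi_2$ are coordinates on $\mc B$. On $F_1=0$ the other three are
\[
x_1^2+x_2^1,\qquad x_1^1x_1^2,\qquad -x_1^1x_2^1,
\]
which are algebraically independent. The hypersurface $F_2=0$ is handled in the same way.

Thus $\CC[\mc B]$ embeds in $\CC[x_i^j]$, with fraction field $\Inv_{\ov R_0}$ by~\eqref{eq:field}. Suppose a polynomial in $\xx$ equals $g_1/g_2$, with $g_1,g_2\in\CC[\mc B]$ coprime. If $g_2$ were not constant, some point of the image would have $g_2=0$ and $g_1\ne0$, which is impossible. So $\CC[x_i^j]\cap\Inv_{\ov R_0}=\CC[\mc B]$.

The $R_i$ act on $\CC[\mc B]$ through the permutations of the $\pi_i$, and they fix the other coordinates. The invariant subring is therefore $\CC[c_{ij},F_r]$, subject only to~\eqref{eq:relation}, and the invariant subfield is its fraction field. There are $((m+1)(n+1)-d-1)/2$ coefficients $c_{ij}$, which gives the stated number of variables. The assertions about $\Inv_{R_0}$ follow by transposing $\xx$.
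\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Twisted types and special parameters}
The proof of Lemma~\ref{lem:good} uses translation of $t$. This is why the spectral parameters are variables throughout; for fixed numerical values, we do not claim that there are no further invariants. Translation is not a symmetry of a twisted loop group, so the twisted affine types are not covered. We expect Theorem~\ref{thm:main}(1) to hold for them as well.

\subsection{Piecewise-linear invariants}
The functions $F_r$ and, up to sign, the $c_{ij}$ have nonnegative coefficients; the latter count families of paths on a torus~\cite{ILP}. They therefore tropicalize to invariants of the affine combinatorial $R$-matrices. Zariski density says nothing about density of the tropical orbits, so our results do not decide whether these functions generate all piecewise-linear invariants.

\end{document}
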